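\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Digital dynamical decoupling]{The length of digital dynamical decoupling sequences of high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor in the exponent, how many equal time slots are needed to decouple a $d$-level quantum system from an arbitrary bath up to order $k$. If the pulses belong to a finite irreducible group, such as the Pauli group, the answer is $\exp(\Theta(\sqrt{k\log k}))$. Earlier constructions were exponential in $k$. If arbitrary unitary pulses are allowed, $\exp(O(\log^2k))$ slots suffice. As an application, we estimate the length of the shortest binary word having the same $k$-deck as its complement.
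\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main result}

Consider a quantum system with state space $\C^d$, $d\geq2$, coupled to a bath with finite dimensional state space $\mathcal B$. The joint evolution is generated by an unknown Hermitian operator $H$ on $\C^d\otimes\mathcal B$. Dynamical decoupling \cite{VKL} protects the system by applying instantaneous unitary pulses to it.

The control is called \emph{digital} when pulses can only occur at multiples of a clock period $\tau$. It is then described by a sequence $w=(g_1,\dots,g_n)$ of elements of $U(d)$, one for each time slot, and the evolution is
\[
U_w(\tau)=e^{-\ii\tau H_{g_n}}\cdots e^{-\ii\tau H_{g_1}},\qquad H_g=(g\otimes1)H(g\otimes1)^{-1}.
\]
The pulse applied between the slots $j$ and $j+1$ is $g_{j+1}^{-1}g_j$. We say that $w$ has \emph{order} $k$ if $n\geq1$ and if, for every $\mathcal B$ and every $H$, there are operators $V(\tau)$ on $\mathcal B$ such that
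\[
U_w(\tau)=1\otimes V(\tau)+O(\tau^{k+1}),\qquad\tau\to0.
\]
For a subgroup $\Gamma$ of $U(d)$, let $N_\Gamma(k)$ be the least length of a sequence of order $k$ with entries in $\Gamma$.

For qubits and Pauli pulses, polynomially many pulses give order $k$ if their times may be irrational \cite{Uh,WFL,WL}. On a clock the known constructions are much longer. Concatenated decoupling \cite{KL} uses $4^k$ slots for one qubit. Hayes, Khodjasteh, Viola and Biercuk \cite{HKVB} introduced a larger family of digital sequences, built from Walsh functions. Qi, Dowling and Viola \cite{QDV} found the shortest members of this family, which have $2^{\lceil3k/2\rceil}$ slots. To our knowledge this is the best bound so far, and the minimum over all digital sequences has remained undetermined.

We prove the following.

\begin{theorem}\label{main}
Let $d\geq2$.
\begin{enumerate}
\item If $\Gamma$ is a finite subgroup of $U(d)$ acting irreducibly on $\C^d$, then, as $k\to\infty$,
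\[
\log N_\Gamma(k)\leq\big(1+\sqrt2+o(1)\big)\sqrt{k\log k}\,;
\]
\item For every such group,
\[
\log N_\Gamma(k)\geq\Big(\frac1{\sqrt2}-o(1)\Big)\sqrt{k\log k}\,;
\]
\item There is a constant $C_d$ such that, for $k\geq2$,
\[
N_{U(d)}(k)\leq k^{2\log_2k+C_d}.
\]
\end{enumerate}
\end{theorem}

Thus the Walsh sequences are far from optimal, but no finite group of pulses reaches polynomial, or even quasi-polynomial, length. The leading constants depend neither on $\Gamma$ nor on $d$. Statement (3) shows that the clock alone does not cause the lower bound. It also gives sequences of quasi-polynomial length in dimensions, such as $d=3$, which are not covered by the nested qubit constructions.

\begin{remark}
The lower bound only uses the terms that are linear in the coupling. When the pulse times are arbitrary real numbers, Kim and Marvian \cite{KM} cancel these terms with $O(|\Gamma|k)$ pulses. For Pauli pulses, statement (2) is essentially Boyd's theorem on polynomials with coefficients $\pm1$ \cite{Bo}, and our proof adapts his argument to all finite groups.
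\end{remark}

\begin{remark}
We do not determine the constant in front of $\sqrt{k\log k}$, and we have no lower bound matching (3). The upper bounds are existence statements. They come with no efficient algorithm and no error estimate at a fixed $\tau$.
\end{remark}

\section{Commutative case}

We write $\rho(g)Y=gYg^{-1}$ for the action of $U(d)$ on the space $\mathfrak{sl}_d$ of traceless matrices.

\begin{definition}
A sequence $(g_1,\dots,g_N)$, $N\geq1$, is $m$-balanced if $\sum_jp(j)\rho(g_j)=0$ for every polynomial $p$ of degree less than $m$.
\end{definition}

This is the only condition that arises when the Hamiltonians at different times commute, as they do for a qubit dephased by a smooth classical field and controlled by bit flips. In this section we construct short balanced sequences.

\subsection{Pulses in a finite group}

For $b\geq2$, let $P_b(m)$ be the least $N\geq1$ such that $\{0,\dots,N-1\}$ can be split into $b$ classes over which every polynomial of degree less than $m$ has the same sum. If $\Gamma$ is finite and irreducible, then $\sum_{g\in\Gamma}\rho(g)=0$ by Schur's lemma. Assigning one element of $\Gamma$ to each class therefore gives an $m$-balanced sequence of length $P_{|\Gamma|}(m)$.

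Prouhet's construction gives $P_b(m)\leq b^m$. The improvements that we know of are still exponential; see \cite{BGPW} for $b=2$. We need more.

\begin{proposition}\label{prouhet}
For fixed $b$, we have $\log P_b(m)\leq(1+o(1))\sqrt{m\log m}$ as $m\to\infty$.
\end{proposition}

The proof rests on three lemmas. We denote by $\|G\|_1$ the sum of the absolute values of the coefficients of a polynomial $G$, and we shall use twice the inequality
\begin{equation}\label{circle}
|1-rz|^2=(1-r)^2+r|1-z|^2\geq r|1-z|^2,\qquad|z|=1,\quad0<r<1.
\end{equation}
The first lemma follows work on the Erd\H os--Szekeres problem. It takes a small power of Atkinson's product \cite{At} and rounds the exponents at random, as in \cite{Ko}.

\begin{lemma}\label{product}
Let $M=\lceil\sqrt{m\log m}\,\rceil$. For large $m$ there are integers $a_1,\dots,a_M\geq0$ such that $m\leq\sum a_j\leq M^2$ and such that $G=\prod_{j=1}^M(1-z^j)^{a_j}$ satisfies
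\[
\log\|G\|_1\leq\Big(\frac12+o(1)\Big)M.
\]
\end{lemma}

\begin{proof}
Put $\lambda=2(m+M)/(M(M+1))$ and $x_j=\lambda(M+1-j)$. Then $\sum x_j=m+M$ and $\lambda\log M\to1$. Choose the $a_j$ independently, with values in $\{\lfloor x_j\rfloor,\lfloor x_j\rfloor+1\}$ and mean $x_j$. We always have $m\leq\sum a_j\leq m+2M\leq M^2$, so $\deg G\leq M^3$.

Let $r=1-1/M$ and, for $|z|=1$,
\[
\ell(z)=\log|1-rz|=-\sum_{h\geq1}\frac{r^h}{h}\operatorname{Re}z^h.
\]
We have $|\ell|\leq\log M$. Since
\[
\sum_{j=1}^M(M+1-j)\operatorname{Re}z^j=\frac12\Big|\sum_{j=0}^Mz^j\Big|^2-\frac{M+1}2\geq-\frac{M+1}2,
\]
we get $\sum_jx_j\ell(z^j)\leq\frac12\lambda(M+1)\log M$.

For fixed $z$, Hoeffding's inequality shows that $\sum_j(a_j-x_j)\ell(z^j)$ exceeds $M^{3/4}$ with probability at most $\exp(-2\sqrt M/\log^2M)$. We can therefore choose the $a_j$ so that this happens at none of the $(M^3+1)$-th roots of unity. At these points, \eqref{circle} gives
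\[
\log|G(z)|\leq\frac12\lambda(M+1)\log M+M^{3/4}+\frac{m+2M}2\log\frac1r=\Big(\frac12+o(1)\Big)M.
\]
By discrete Fourier inversion, the logarithm of the modulus of each coefficient of $G$ obeys the same bound. There are at most $M^3+1$ coefficients.
\end{proof}

In the next two lemmas, $G=\sum_hG_hz^h$ is any product of polynomials $1-z^j$, of degree $D\geq1$. A \emph{solution} is a sequence $s:\Z\to\R$ such that $\sum_hG_hs(i+h)=0$ for all $i$. Since $G_0$ and $G_D$ are $\pm1$, any $D$ consecutive values determine a unique solution. If these values are integers, then all its values are integers.

\begin{lemma}\label{extension}
Let $0<\delta\leq1/(4D)$ and $K=D\lceil\delta^{-2}\rceil$. Every solution satisfies, for all $i$,
\[
s(i)^2\leq8D\delta\sum_{h=1}^Ks(i+h)^2\qquad\text{and}\qquad s(i)^2\leq8D\delta\sum_{h=1}^Ks(i-h)^2.
\]
\end{lemma}

\begin{proof}
We use a polynomial of the type introduced by Hal\'asz. Let $r=1-\delta$, $\kappa=\lceil\delta^{-2}\rceil$ and
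\[
\varphi(z)=(1-z)\frac{1-r^\kappa z^\kappa}{1-rz}.
\]
This polynomial has degree $\kappa$, with $\varphi(0)=1$ and $\varphi(1)=0$. By \eqref{circle}, on the unit circle we have $|\varphi|\leq r^{-1/2}(1+e^{-1/\delta})\leq e^{2\delta}$.

Let $\Phi(z)=\prod_\zeta\varphi(z/\zeta)$, where $\zeta$ runs over the roots of $G$ with multiplicity. Then $\Phi$ is a real multiple of $G$ of degree $K$, and $\Phi_0=1$. Parseval's identity gives
\[
\sum_{h\geq1}\Phi_h^2\leq e^{4D\delta}-1\leq8D\delta.
\]
Since $s(i)=-\sum_{h\geq1}\Phi_hs(i+h)$, the first inequality follows by Cauchy--Schwarz. For the second, note that $z^DG(1/z)=\pm G(z)$, so that $i\mapsto s(-i)$ is also a solution.
\end{proof}

The third lemma uses the Fourier method of Kuperberg, Lovett and Peled \cite{KLP}. Here the shifts of $G$ play the role of their local decodability hypothesis.

\begin{lemma}\label{rounding}
For each $b\geq2$ there is a constant $C_b$ with the following property. Let $L=\|G\|_1$ and $N\geq3$. Assume that
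\begin{enumerate}
\item $N\geq C_bL^2D^{17}(\log N)^7$;
\item $u=1+z+\dots+z^{N-1}$ belongs to the ideal $(b,G)$ of $\Z[z]$.
\end{enumerate}
Then $\{0,\dots,N-1\}$ has a partition $A_0,\dots,A_{b-1}$ such that the $b$ polynomials $\sum_{i\in A_a}z^i$ are congruent modulo $G$.
\end{lemma}

\begin{proof}
All constants depend only on $b$. We work in $\mathcal R=\Z[z]/(G)\simeq\Z^D$, where $u=bv$ for some $v\in\mathcal R$. Put each $i$ in a uniformly random class, independently, and let $Y_a=\sum_{i\in A_a}z^i\in\mathcal R$. It is enough to show that
\[
\pi_0=\mathbb P(Y_1=\dots=Y_{b-1}=v)>0,
\]
because this event forces $Y_0=v$.

Let $\mathcal S$ be the space of $(b-1)$-tuples $s=(s_1,\dots,s_{b-1})$ of solutions. We use the values at $0,\dots,D-1$ as coordinates. The quotient $\mathbb T$ of $\mathcal S$ by the integer tuples has volume $1$. Each solution $s_a$ defines a linear form $z^i\mapsto s_a(i)$ on $\mathcal R$, and this identifies $\mathbb T$ with the dual group of $\mathcal R^{b-1}$. Put $s_0=0$ and $\bar s=\frac1b\sum_{a=0}^{b-1}s_a$. Fourier inversion gives
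\[
\pi_0=\int_{\mathbb T}\psi(s)\,ds,\qquad\psi(s)=\prod_{i=0}^{N-1}\frac1b\sum_{a=0}^{b-1}e^{2\pi\ii(s_a(i)-\bar s(i))}.
\]
Define
\[
|s|^2=\sum_a\sum_{i=0}^{N-1}s_a(i)^2,\qquad\Delta(s)=\sum_a\sum_{i=0}^{N-1}\operatorname{dist}(s_a(i),\Z)^2.
\]
Expanding the squared modulus of each factor of $\psi$ and using $1-\cos2\pi x\geq8\operatorname{dist}(x,\Z)^2$, we find
\begin{equation}\label{minor}
|\psi(s)|\leq\exp\big(-8\Delta(s)/b^2\big).
\end{equation}

With large constants $C'$ and $C''$, set
\[
B=C'D^2\log N,\qquad\omega=\frac1{C''B},\qquad\delta=\frac{\omega^2}{8DB},\qquad K=D\lceil\delta^{-2}\rceil.
\]
Then $K=O(D^{15}(\log N)^6)$. If $C_b$ is large, hypothesis (1) gives
\begin{equation}\label{room}
N\geq(BL^2+1)(K+1)\geq2K.
\end{equation}
Let $\mathfrak M=\{s\in\mathcal S:|s|^2\leq B\}$.

\emph{Step 1: the contribution of $\mathfrak M$.} By \eqref{room}, each $i\in[0,N)$ has $K$ successors or $K$ predecessors in $[0,N)$. Lemma \ref{extension} therefore shows that $|s_a(i)|\leq\omega<1/2$ for $s\in\mathfrak M$ and $0\leq i<N$. In particular $\mathfrak M$ injects into $\mathbb T$.

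Taylor's formula, applied to each factor, gives on $\mathfrak M$
\[
\psi(s)=\exp\big(-q(s)+O(\omega|s|^2)\big),\qquad0\leq q(s)\leq2\pi^2|s|^2.
\]
We choose $C''$ so that the error term has modulus at most $1/2$. Then $\operatorname{Re}\psi\geq\frac12e^{-q}>0$ on $\mathfrak M$.

To bound the volume from below, let $\zeta_0,\dots,\zeta_{D-1}$ be the roots of $G$. By Newton's interpolation formula, the remainder of $z^i$ modulo $G$ is $\sum_{h<D}c_h\prod_{l<h}(z-\zeta_l)$. Here $c_h$ is a sum of $\binom ih$ monomials in the roots, so $|c_h|\leq N^h$ for $i<N$. The remainder thus has norm $\|\cdot\|_1$ at most $(2N)^D$. It follows that $|s|\leq1$ whenever all the coordinates of $s$ are bounded by $(2N)^{-D}(bN)^{-1/2}$. Hence
\begin{equation}\label{major}
\operatorname{Re}\int_{\mathfrak M}\psi(s)\,ds\geq\exp(-C_0D^2\log N),
\end{equation}
with $C_0$ independent of $C'$.

\emph{Step 2: if $\Delta(s)\leq B$, then $s$ is congruent to an element of $\mathfrak M$.} Fix $a$, and let $r(i)\in[-1/2,1/2]$ be congruent to $s_a(i)$ modulo $1$. At most $BL^2$ indices $i\in[0,N)$ have $|r(i)|\geq1/L$. By \eqref{room}, there is an interval $I_0\subset[0,N)$ of $K$ integers on which $|r|<1/L$.

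When $i,\dots,i+D$ lie in $I_0$, the sum $\sum_hG_hr(i+h)$ is an integer of modulus less than $1$, so it vanishes. Thus $r$ agrees on $I_0$ with a solution $s_a'$. The difference $s_a'-s_a$ is an integer at $K\geq D$ consecutive points, hence everywhere.

Let $I$ be the largest interval with $I_0\subset I\subset[0,N)$ on which $s_a'=r$. If some $i\in[0,N)$ were adjacent to $I$, Lemma \ref{extension} would give $s_a'(i)^2\leq8D\delta B<1/4$. Since $s_a'(i)\equiv r(i)$ modulo $1$, this would force $s_a'(i)=r(i)$, contrary to maximality. So $I=[0,N)$. Doing this for each $a$, we obtain $s'$ congruent to $s$ with $|s'|^2=\Delta(s)\leq B$.

\emph{Conclusion.} By Step 2 and \eqref{minor}, we have $|\psi|\leq\exp(-8B/b^2)$ outside the image of $\mathfrak M$. For $C'$ large this is smaller than the right side of \eqref{major}, and so $\pi_0>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prouhet}]
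Take $M$ and $G$ from Lemma \ref{product}. Put
\[
\mu=\sum a_j,\qquad\Lambda=\operatorname{lcm}(1,\dots,M),\qquad\nu=b^{1+\lceil\log_2\mu\rceil},\qquad y=z^\Lambda-1.
\]
Then $G$ divides $y^\mu$. For $1\leq h\leq\mu$, no prime divides $h$ more than $\log_2\mu$ times, so $b$ divides $\binom\nu h=\frac\nu h\binom{\nu-1}{h-1}$. Consequently
\[
\frac{z^{\Lambda\nu}-1}{z^\Lambda-1}=\sum_{h\geq1}\binom\nu hy^{h-1}\in(b,G).
\]
Hypothesis (2) of Lemma \ref{rounding} therefore holds for every multiple $N$ of $\Lambda\nu$.

Let $N$ be the least such multiple exceeding $\|G\|_1^2M^{60}$. We have $\log\Lambda\sim M$ and $\log\nu=O(\log M)$, so $\log N\leq(1+o(1))M$. Since $D\leq M^3$, hypothesis (1) holds for large $m$. Finally $(z-1)^m$ divides $G$, so the classes given by Lemma \ref{rounding} have equal sums for all polynomials of degree less than $m$.
\end{proof}

\subsection{Arbitrary pulses}

With continuous parameters the divisibility conditions disappear. We use a fixed point argument of the kind used for spherical designs \cite{BRV}.

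\begin{proposition}\label{continuous}
For every $m\geq1$ there is an $m$-balanced sequence in $U(d)$ of length at most $Cm^4$, where $C$ depends only on $d$.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the real span of $\rho(U(d))$, with a Euclidean norm. The images of the differentials of $\rho$ span $\mathcal L$. Indeed, a linear form vanishing on all of them is constant on $\rho(U(d))$, and the constant is zero because the Haar average of $\rho$ is zero. Choose finitely many points of $U(d)$ at which these images already span $\mathcal L$. Multiply them on the left by all the elements of a finite irreducible group, for instance the Weyl--Heisenberg group. The resulting list, of length $R$ say, is a zero of the map
\[
U(d)^R\to\mathcal L,\qquad(h_0,\dots,h_{R-1})\mapsto\sum_r\rho(h_r),
\]
and the map is a submersion there. So there are $c>0$ and continuous maps $h_r$ from $\{y\in\mathcal L:|y|\leq c\}$ to $U(d)$ such that
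\begin{equation}\label{section}
\sum_{r=0}^{R-1}\rho(h_r(y))=y.
\end{equation}

Let $A\geq8m^2$ be an integer. We equip the space $\mathcal P$ of real polynomials of degree less than $m$ with the scalar product $\langle p,q\rangle=\frac1A\sum_{a=0}^{A-1}p(a)q(a)$. Write $\|p\|_\infty$ for the maximum of $|p|$ on $[0,A]$. Markov's inequality gives $\|p'\|_\infty\leq2m^2\|p\|_\infty/A$. Hence $|p|\geq\frac12\|p\|_\infty$ at no fewer than $A/(8m^2)$ of the points $0,\dots,A-1$, and
\begin{equation}\label{markov}
\|p\|_\infty\leq6m\|p\|,\qquad\|p'\|_\infty\leq\frac{12m^3}{A}\|p\|.
\end{equation}

Let $\mathcal K$ be the compact convex set of all $y\in\mathcal P\otimes\mathcal L$ with $|y|\leq c$ on $[0,A]$. For $y\in\mathcal K$, define $\Psi(y)\in\mathcal P\otimes\mathcal L$ by
\[
\langle\Psi(y),p\rangle=-\frac1A\sum_{a=0}^{A-1}\sum_{r=0}^{R-1}\Big(p\big(a+\tfrac rR\big)-p(a)\Big)\rho\big(h_r(y(a))\big),\qquad p\in\mathcal P.
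\]
By the second inequality of \eqref{markov}, the right side is $O(m^3\|p\|/A)$. By the first, $|\Psi(y)|=O(m^4/A)$ on $[0,A]$. If $A$ is a large enough multiple of $m^4$, the continuous map $\Psi$ sends $\mathcal K$ into itself and has a fixed point $y$ by Brouwer's theorem. In view of \eqref{section}, the equation $\Psi(y)=y$ reads
\[
\sum_{a,r}p\big(a+\tfrac rR\big)\rho\big(h_r(y(a))\big)=0,\qquad p\in\mathcal P.
\]
The sequence $g_{aR+r+1}=h_r(y(a))$ is therefore $m$-balanced.
\end{proof}

\section{Expansion in small times of concatenated sequences}

We now turn to general Hamiltonians. Sequences of order $k$ are subject to exponentially many nonlinear conditions, but these can be met by solving about $\log_2k$ linear problems. We use the concatenation of \cite{KL}, with a balanced outer sequence. A step of this kind was used for words by Dud\'\i k and Schulman \cite{DS}.

For $w=(h_1,\dots,h_n)$ and $g\in U(d)$, write $gw=(gh_1,\dots,gh_n)$.

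\begin{lemma}\label{doubling}
Let $e\geq1$. If $w$ has order $e-1$ and $(g_1,\dots,g_N)$ is $e$-balanced, then the concatenation $w'$ of $g_1w,\dots,g_Nw$ has order $2e-1$.
\end{lemma}

\begin{proof}
Write $U_w=V+E$, where $V(\tau)\in1\otimes\operatorname{End}\mathcal B$ and $E(\tau)\in\mathfrak{sl}_d\otimes\operatorname{End}\mathcal B$. Both are analytic in $\tau$, and $E=O(\tau^e)$. For small $\tau$ we have $V=e^X$, with $X=O(\tau)$ acting on the bath only. We let $\rho(g)$ act on the first tensor factor. Then $U_{gw}=V+\rho(g)E$, and so
\begin{align*}
U_{w'}&=V^N+\sum_{j=1}^NV^{N-j}\big(\rho(g_j)E\big)V^{j-1}+O(\tau^{2e})\\
&=V^N+V^{N-1}\sum_{l\geq0}\frac{(-\operatorname{ad}X)^l}{l!}\Big(\sum_{j=1}^N(j-1)^l\rho(g_j)\Big)E+O(\tau^{2e}).
\end{align*}
The terms with $l<e$ vanish by hypothesis, and the others are $O(\tau^{2e})$. Thus $U_{w'}=V^N+O(\tau^{2e})$, and $V^N$ acts on the bath only.
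\end{proof}

\begin{proof}[Proof of statements (1) and (3) of Theorem \ref{main}]
Let $k\geq2$, $J=\lceil\log_2(k+1)\rceil$ and $e_r=\lceil(k+1)/2^r\rceil$ for $0\leq r\leq J$. Then $e_0=k+1$, $e_J=1$ and $2e_r\geq e_{r-1}$. A single slot has order $0=e_J-1$. Applying Lemma \ref{doubling} with $e=e_J,\dots,e_1$ in turn, we obtain a sequence of order $k$. Its length is the product of the lengths of the balanced sequences used, and its entries lie in any group containing theirs.

Let $\Gamma$ be finite and irreducible, and let $\varepsilon>0$. Proposition \ref{prouhet} gives
\[
\log P_{|\Gamma|}(m)\leq(1+\varepsilon)\sqrt{m\log m}+O(1)
\]
for all $m\geq1$. Since $e_r\leq k$ for $r\geq1$,
\[
\log N_\Gamma(k)\leq(1+\varepsilon)\sqrt{(k+1)\log k}\,\sum_{r\geq1}2^{-r/2}+O\big((\log k)^{3/2}\big).
\]
The series has sum $1+\sqrt2$, which proves (1).

For $\Gamma=U(d)$, Proposition \ref{continuous} gives
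\[
\log_2N_{U(d)}(k)\leq\sum_{r=1}^J\big(4\log_2e_r+O(1)\big)=2(\log_2k)^2+O(\log k),
\]
which proves (3).
\end{proof}

\section{The arithmetic obstruction}

We first show that the linear conditions are necessary.

\begin{lemma}\label{necessary}
A sequence of order $k\geq1$ is $k$-balanced.
\end{lemma}

\begin{proof}
Take $\mathcal B=\C^2$, a traceless Hermitian matrix $Y$, and
\[
H=1\otimes|1\rangle\langle1|+\lambda\,Y\otimes\big(|0\rangle\langle1|+|1\rangle\langle0|\big),\qquad\lambda\in\R.
\]
Duhamel's formula gives
\[
\frac{\partial}{\partial\lambda}\Big|_{\lambda=0}\langle1|U_w(\tau)|0\rangle=e^{-\ii n\tau}(1-e^{\ii\tau})\sum_{j=1}^ne^{\ii(j-1)\tau}\rho(g_j)Y.
\]
The Taylor coefficients of $U_w$ in $\tau$ are polynomials in $\lambda$. Those of order at most $k$ act on the bath only, and so do their derivatives in $\lambda$. The corresponding coefficients of the matrix above are thus scalar. They are also traceless, so they vanish. Hence $\sum_jz^{j-1}\rho(g_j)Y$ has a zero of order at least $k$ at $z=1$. As the matrices $Y$ span $\mathfrak{sl}_d$, the lemma follows.
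\end{proof}

The next lemma is the point where finite groups differ from $U(d)$.

\begin{lemma}\label{divisible}
Let $\Gamma\subset U(d)$ be finite. If $g_1,\dots,g_t\in\Gamma$ and $\sum_j\rho(g_j)=0$, then $d$ divides $t$.
\end{lemma}

\begin{proof}
Choose a basis of $\C^d$ in which the entries of all the elements of $\Gamma$ are algebraic integers (see the appendix). Let $Q$ be the matrix $\operatorname{diag}(1,0,\dots,0)$ in this basis. Since $Q-\frac1d\mathrm{Id}$ is traceless,
\[
\sum_{j=1}^tg_jQg_j^{-1}=\frac td\,\mathrm{Id}.
\]
The rational number $t/d$ is therefore an algebraic integer.
\end{proof}

The last ingredient is Boyd's argument \cite{Bo}, in the form that we need.

\begin{lemma}\label{boyd}
Let $F\subset\Z^r$ be finite and let $d\geq2$. Assume that every vanishing sum of elements of $F$, repetitions allowed, has a number of terms divisible by $d$. If $n\geq1$, $x_1,\dots,x_n\in F$ and $(z-1)^k$ divides $\sum_jx_jz^{j-1}$, then
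\[
\log n\geq\Big(\frac1{\sqrt2}-o(1)\Big)\sqrt{k\log k},
\]
where the term $o(1)$ depends only on $F$ and $k$.
\end{lemma}

\begin{proof}
Let $A\geq1$ bound the coordinates of the elements of $F$. Consider a prime $p$ such that
\begin{equation}\label{smallprime}
(An)^{p-1}<p^k.
\end{equation}
Let $f\in\Z[z]$ be a coordinate of $\sum_jx_jz^{j-1}$, and let $\zeta$ be a primitive $p$-th root of unity. The integer $\prod_{l=1}^{p-1}f(\zeta^l)$ is divisible by $\prod_{l=1}^{p-1}(1-\zeta^l)^k=p^k$, and its modulus is at most $(An)^{p-1}$. It is therefore zero. So $f$ vanishes at the primitive $p$-th roots of unity, and also at $1$. Thus $z^p-1$ divides $f$.

It follows that the sum of the $x_j$ over each residue class of $j$ modulo $p$ vanishes. Each class then contains a number of indices divisible by $d$. If $p$ did not divide $n$, two of these numbers would differ by $1$. Hence $p$ divides $n$.

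Now let $x=\sqrt{\frac12k\log k}$ and $\eta>0$, and suppose that $\log n\leq(1-\eta)x$. For large $k$ and every prime $p\leq x$,
\[
\frac{p-1}{\log p}\log(An)\leq\frac{x}{\log x}\big((1-\eta)x+\log A\big)<k,
\]
because $\log x\geq\frac12\log k$. So \eqref{smallprime} holds for all $p\leq x$, and
\[
\log n\geq\sum_{p\leq x}\log p=(1+o(1))x.
\]
This is a contradiction for large $k$.
\end{proof}

\begin{proof}[Proof of statement (2) of Theorem \ref{main}]
The additive group generated by the finite set $F=\rho(\Gamma)$ is finitely generated and torsion free, so it is isomorphic to some $\Z^r$. By Lemma \ref{divisible}, the set $F$ satisfies the assumption of Lemma \ref{boyd}. By Lemma \ref{necessary}, that lemma applies to $x_j=\rho(g_j)$ for any sequence of order $k$.
\end{proof}

\section{Application to subword counts}

For words $w$ and $v$ over an alphabet of $b\geq2$ letters, let $\binom wv$ be the number of occurrences of $v$ as a subsequence of $w$. Let $W_b(k)$ be the least length of a nonempty word $w$ such that
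\[
\binom{\sigma w}v=\binom wv
\]
for all words $v$ of length at most $k$ and all permutations $\sigma$ of the letters. For $b=2$, this says that $w$ and its complement have the same $k$-deck. The Thue--Morse word gives $W_2(k)\leq2^k$; see for instance \cite{LLR}.

\begin{corollary}
For fixed $b\geq2$,
\[
\frac1{\sqrt2}-o(1)\leq\frac{\log W_b(k)}{\sqrt{k\log k}}\leq1+\sqrt2+o(1).
\]
\end{corollary}

\begin{proof}
Consider noncommutative power series over $\mathbb Q$ in variables $X_a$ indexed by the letters. The series $S(w)=\prod_j(1+X_{w_j})$ has coefficients $\binom wv$. Let $V$ be the average of the $\sigma S(w)$, and put $E=S(w)-V$, so that $\sum_\sigma\sigma E=0$.

Suppose that $E$ has no term of degree less than $e$. For a single letter this holds with $e=1$. With $N=P_{b!}(e)$, choose permutations $\sigma_1,\dots,\sigma_N$ by assigning one permutation to each of the $b!$ classes. Modulo terms of degree at least $2e$,
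\[
S(\sigma_1w\cdots\sigma_Nw)=V^N+\sum_{l<e}\frac{(\operatorname{ad}\log V)^l}{l!}\Big(\sum_{j=1}^N(j-1)^l\sigma_jE\Big)V^{N-1}=V^N,
\]
and $V^N$ is invariant under permutations. The upper bound follows by the iteration of Section 3.

Conversely, the number of subsequences of length $l+1$ ending with the letter $a$ is $\sum_{j:w_j=a}\binom{j-1}l$. For a word as in the definition of $W_b(k)$, it does not depend on $a$ when $l<k$. Represent the letters by the $b-1$ basis vectors of $\Z^{b-1}$ and the negative of their sum, and let $x_j$ represent $w_j$. Then $(z-1)^k$ divides $\sum_jx_jz^{j-1}$. A vanishing sum of these $b$ vectors uses each of them equally often, so Lemma \ref{boyd} applies with $d=b$.
\end{proof}

\section{Appendix: classical results used in the proofs}

\subsection{The prime number theorem}
As $x\to\infty$, both $\sum_{p\leq x}\log p$ and $\log\operatorname{lcm}(1,\dots,\lfloor x\rfloor)$ are asymptotic to $x$.

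\subsection{Hoeffding's inequality}
Let $\xi_1,\dots,\xi_M$ be independent centered random variables, each with values in an interval of length at most $c$. Then, for $t>0$,
\[
\mathbb P\Big(\sum_j\xi_j>t\Big)\leq\exp\Big(-\frac{2t^2}{Mc^2}\Big).
\]

\subsection{Markov's inequality}
A real polynomial $p$ of degree at most $m$ satisfies
\[
\max_{[0,A]}|p'|\leq\frac{2m^2}A\max_{[0,A]}|p|.
\]

\subsection{Integrality of finite matrix groups}
Every finite subgroup of $GL_d(\C)$ is conjugate to a group of matrices whose entries are algebraic integers. Indeed, the representation can be realized over a number field. It then preserves a lattice over the ring of integers, and this lattice becomes free over a finite extension of the field.

\end{document}
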